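# The Large-Order Behavior of Multi-Stress-Tensor Coefficients, and a Conjecture of Čeplak, Liu, Parnachev and Valach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal two-point function of a scalar field on the $\mathrm{AdS}_{d+1}$ black brane, $d\ge3$, is considered at zero spatial separation. It is proved that its stress-tensor sector has radius of convergence $\beta/(2\sin\frac\pi d)$ and singularities of order $2\Delta-\frac d2$ at the bouncing times, as conjectured by Čeplak, Liu, Parnachev and Valach (2024). The radius of convergence of the double-trace sector is also determined.

*Mathematics Subject Classification:* 34E20; 34M40; 81T35

## 1 Introduction

Fidkowski, Hubeny, Kleban and Shenker [6] observed that geodesics which bounce off the singularity of an anti-de Sitter black hole leave a trace in the correlation functions of heavy boundary operators. For an operator of finite dimension $\Delta$, the short-distance expansion of the correlator contains a series called the stress-tensor sector. Its coefficients can be computed by a method of Fitzpatrick and Huang [7], and their large-order behavior was connected with the bouncing geodesic in [3, 13]. From numerical data for $d=4,6,8$, Čeplak, Liu, Parnachev and Valach [3] inferred that the series converges up to the bouncing time and has a singularity of order $2\Delta-\frac d2$ there.

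Much analytic evidence has been found since. Afkhami-Jeddi et al. [1] computed the reflection from the singularity at zero spatial momentum. Grozdanov, Valach and Vrbica [9] argued for the location of the singularities from Hadamard's theory. Grassi and Jia [8] located the Borel singularities in momentum space and asked how they relate to those in position space. Closest to the present paper are the works of Jia and Rangamani [10] and of Valach and Vrbica [15]. Both identify the relevant scaling of the momentum and the resulting model equation, and [15] derives the exponent $2\Delta-\frac d2$ and a formula for the amplitude by formal WKB matching.

Two things are missing for a proof. The correlator is an integral over all momenta, so one needs error bounds that are uniform in the momentum. Without them, singularities closer to the origin are not excluded. In addition, the amplitude in [15] is a divergent integral, to be interpreted by analytic continuation, and it is not shown to be different from zero.

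We supply both and thereby prove the conjecture in every dimension $d\ge3$, odd dimensions included (Theorems 7.2 and 7.3). We also prove that the complete short-distance expansion converges to the correlator, and find its exact range of convergence (Theorem 8.1). The method is to continue the problem in the black hole mass, on the Riemann surface of the logarithm, and to compare two sheets by means of Wronskians. The resulting dispersion relation is of the kind used by Bender and Wu [2]. The amplitude is studied with functional relations of the type due to Sibuya [14] and Dorey and Tateo [5].

Section 2 states the conjecture, and Section 3 derives the dispersion relation. The jump between the two sheets is computed in Section 4 for restricted momenta and is bounded in Section 5 for all momenta. Section 6 shows that the amplitude does not vanish. The main theorems follow in Sections 7 and 8, and Section 9 compares them with [15].

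## 2 The conjecture

Let $d\ge3$ be an integer, $\Delta>0$ and $\nu=\Delta-\frac d2$. Throughout we assume
$$\Delta-\tfrac12dn\notin\mathbb Z\qquad\text{for } n=0,1,2,\dots.\tag{2.1}$$
The Euclidean black brane has the metric $z^{-2}(f\,d\tau^2+f^{-1}dz^2+d\mathbf x^2)$, where $f=1-\mu z^d$ and $\mathbf x\in\mathbb R^{d-1}$. The function $e^{i(\omega\tau+\mathbf k\cdot\mathbf x)}z^{(d-1)/2}\psi(z)$ solves the Klein–Gordon equation with squared mass $\Delta(\Delta-d)$ if and only if
$$(f\psi')'=\Big(\frac{\omega^2}f+k^2+U\Big)\psi,\qquad U=\frac{\nu^2-\frac14}{z^2}+\frac{(d-1)^2}4\mu z^{d-2},\tag{2.2}$$
where $k=|\mathbf k|$. We take $\omega\ge0$ and put $p=(\omega^2+k^2)^{1/2}$.

By (2.1) there are unique solutions
$$u=z^{\frac12+\nu}(1+\cdots),\qquad v=z^{\frac12-\nu}(1+\cdots),$$
in which the parentheses are power series in $z^2$ and $z^d$, convergent for $|\mu z^d|<1$. The Wronskian $W[\psi_1,\psi_2]=f(\psi_1\psi_2'-\psi_1'\psi_2)$ is constant, and $W[v,u]=2\nu$.

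We allow a complex horizon $z_h=Re^{i\theta}$ with $|\theta|\le\frac\pi3$, and regard $\mu=z_h^{-d}$ as a point with $\arg\mu=-d\theta$. The *horizon solution* $\psi_h$ is $(1-z/z_h)^{\omega z_h/d}$ times a function that is holomorphic and equal to $1$ at $z_h$. We continue it along the segment $(0,z_h)$ and define $M=M(\omega,k,\mu)$ by
$$\psi_h=\text{const}\cdot(v+Mu).$$
Rescaling $z$ gives
$$M(\lambda\omega,\lambda k,\lambda^d\mu)=\lambda^{2\nu}M(\omega,k,\mu)\qquad\text{for }\lambda>0.\tag{2.3}$$

For the correlator we choose units with $\mu=1$, so that the inverse temperature is $\beta=4\pi/d$. Let $\omega_j=2\pi j/\beta$ and
$$\mathcal F[B](\tau,\mathbf x)=\frac1\beta\sum_{j\in\mathbb Z}\int_{\mathbb R^{d-1}}B(|\omega_j|,k)\,e^{i(\omega_j\tau+\mathbf k\cdot\mathbf x)}\frac{d\mathbf k}{(2\pi)^{d-1}},$$
in the sense of distributions. Let $\chi(p)$ be smooth, equal to $0$ for $p\le p_0$ and to $1$ for large $p$, with $p_0$ as in Theorem 3.2. The correlator is
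$$G=\mathcal N\,\mathcal F[\chi M],\qquad \mathcal N=\frac{\pi^{d/2}\Gamma(\nu)}{\Gamma(\Delta)}.$$
We show in Lemma 7.1 that $G$ is smooth for $0<\tau<\beta$ and has an asymptotic expansion
$$G(\tau,\mathbf 0)\sim\tau^{-2\Delta}\sum_{n=0}^\infty\Lambda_n\Big(\frac\tau\beta\Big)^{dn}+\sum_{j=0}^\infty D_j\tau^{2j}\qquad\text{as }\tau\to0^+,\tag{2.4}$$
with $\Lambda_0=1$. The first term on the right is the *stress-tensor sector* $G_T(\tau)$, and the second is the *double-trace sector*. Set
$$L=\int_0^\infty\frac{dz}{1+z^d},\qquad t_*=2L=\frac{\beta}{2\sin\frac\pi d},\qquad\alpha=2\Delta-\frac d2.$$
The conjecture [3, (1.10) and Section 3] is that $G_T$ has radius of convergence $t_*$ and that
$$G_T(\tau)\propto(\tau-\tau_c^\pm)^{-\alpha}\qquad\text{as }\tau\to\tau_c^\pm=\frac\beta2\Big(1\pm i\cot\frac\pi d\Big).\tag{2.5}$$

**Remarks 2.1.**

1. Condition (2.1) separates the exponents of the two series in (2.4), so the $\Lambda_n$ are uniquely determined. For even $d$ it reduces to the assumption $\Delta\notin\mathbb Z$ made in [3].
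2. The usual definition of $G$ has no cutoff $\chi$. At $\mathbf x=\mathbf 0$ the omitted momenta contribute a trigonometric polynomial in $\tau$, which affects none of our statements.
3. The letters $C$ and $c$ denote positive constants that may depend on $d$ and $\Delta$ and may change from line to line.

## 3 Properties of $M$

For a solution $\psi$ of (2.2) we write $\eta_\psi=f\psi'/\psi$, and $\eta_h=\eta_{\psi_h}$. From $W[v+Mu,u]=2\nu$ we get
$$M+\frac vu=\frac{2\nu}{u^2(\eta_u-\eta_h)},\qquad\Big(\frac vu\Big)'=-\frac{2\nu}{fu^2}.\tag{3.1}$$

**Lemma 3.1.** *There are $a_0>1$ and $0<\epsilon<\frac12$ such that the following statements hold whenever $p=1$.*

*(a) $\Re\eta_h(te^{i\theta})<0$ for $a_0\le t<R$.*

*(b) If $|z|\ge a_0$, $|\arg z|\le\frac\pi3$, and $\mu\in\mathbb C$ satisfies $|\mu|\le(\epsilon/|z|)^d$, then $|\eta_u-1|\le\frac1{10}$ and $|u|\ge ce^{|z|/3}$.*

*Proof.* (a) For $z=te^{i\theta}$, $0<t<R$, we have $0<f<1$, $|U|\le C/t^2$ and
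$$\frac d{dt}\big(f\psi_h'\overline{\psi_h}\big)=e^{i\theta}\Big(\frac{\omega^2}f+k^2+U\Big)|\psi_h|^2+e^{-i\theta}f|\psi_h'|^2.$$
Since $\cos\theta\ge\frac12$ and $\omega^2/f+k^2\ge1$, the real part is positive for $t\ge a_0$ if $a_0$ is large. Moreover, $f\psi_h'\overline{\psi_h}\to0$ as $t\to R$. This proves (a).

(b) For $\mu=0$ we have $u=2^\nu\Gamma(1+\nu)\sqrt z\,I_\nu(z)$. By [11, (10.40.1), (10.40.3)] and continuity in $\mu$, we have $|\eta_u-1|<\frac1{10}$ and $|u|\ge c$ on the arc $|z|=a_0$, provided that first $a_0$ is chosen large and then $\epsilon$ small.

As long as $|\eta_u-1|\le\frac1{10}$, the Riccati equation reads
$$\eta_u'=1-\eta_u^2+O(a_0^{-2}+\epsilon^d).$$
Along a ray $z=te^{i\vartheta}$, $|\vartheta|\le\frac\pi3$, it follows that
$$\frac d{dt}|\eta_u-1|\le-\frac9{100}+O(a_0^{-2}+\epsilon^d)<0\qquad\text{when }|\eta_u-1|=\frac1{10}.$$
So $\eta_u$ stays in this disk. Finally, $\frac d{dt}\ln|u|=\Re(e^{i\vartheta}\eta_u/f)\ge\frac13$. ∎

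For $\mu=e^{\pm i\pi}$ the equation (2.2) is the same, with $f=1+z^d$, but the horizons $e^{\mp i\pi/d}$ differ. We denote the two horizon solutions by $\psi_\pm$ and the two values of $M$ by $M_\pm$. These values are complex conjugates. Define the jump
$$J(\omega,k)=\frac{M_--M_+}{2\pi i}=\frac1\pi\Im M_-.$$

**Theorem 3.2.** *There is $p_0>1$ such that $M$ is holomorphic in $\mu$ for $pR\ge p_0$, $|\theta|\le\frac\pi3$. For every $N\ge0$ we have, uniformly in this region,*
$$M=\sum_{n=0}^{N-1}M_n(\omega,k)\mu^n+O\big(p^{2\nu-dN}|\mu|^N\big),\qquad M_n=p^{2\nu-dn}\,\Pi_n\Big(\frac{\omega^2}{p^2}\Big).\tag{3.2}$$
*Here $\Pi_n$ is a polynomial of degree at most $n$, and $\Pi_0=4^{-\nu}\Gamma(-\nu)/\Gamma(\nu)$. Moreover,*
$$|J(\omega,k)|\le Cp^{2\nu}e^{-\epsilon p/2}\qquad\text{for }p\ge p_0.\tag{3.3}$$

*Proof.* By (2.3) we may take $p=1$. Let $p_0=a_0/\epsilon$. At $z=\epsilon z_h$, Lemma 3.1 gives $|\eta_u-\eta_h|\ge\frac9{10}$. So $\psi_h$ is not a multiple of $u$, and $M=W[v,\psi_h]/W[\psi_h,u]$ is finite and holomorphic.

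We use the first formula in (3.1) at $\epsilon z_h$. We integrate the second along the circular arc to $\epsilon R$ and then along the real axis to $a_0$. This gives
$$M=-\frac{v(a_0)}{u(a_0)}+\int_{a_0}^{\epsilon R}\frac{2\nu\,dz}{fu^2}+O\big(e^{-\epsilon R/2}\big).\tag{3.4}$$
The first two terms on the right are single-valued in $\mu$. Together with (2.3), this proves (3.3).

The integrand in (3.4) is holomorphic in the disk $|\mu|\le(\epsilon/z)^d$ and is bounded there by $Ce^{-2z/3}$. Its $n$th Taylor coefficient is therefore at most $C(z/\epsilon)^{dn}e^{-2z/3}$. By Schwarz's lemma, the remainder after $N$ terms is at most $C(N+1)(z/\epsilon)^{dN}e^{-2z/3}|\mu|^N$. These bounds are integrable over $(a_0,\infty)$. Thus (3.2) holds, where $M_n$ is obtained by taking Taylor coefficients in (3.4) and extending the integral to infinity.

Since $\omega^2/f+k^2=1+\omega^2\mu z^d/f$, the solutions $u$, $v$ are holomorphic functions of $\mu$ and $\omega^2\mu$. Hence the coefficients of $\mu^n$ are polynomials in $\omega^2$ of degree at most $n$. Finally, $\Pi_0=-\lim_{z\to\infty}v/u$ at $\mu=0$, which has the stated value. ∎

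Let $n_0$ be the least integer with $dn_0>2\Delta$. We define
$$I_n=\int_{\mathbb R^{d-1}}M_n(1,k)\,d\mathbf k\quad(n\ge n_0),\qquad F(\omega)=\int_{\omega^2+k^2\ge p_0^2}J(\omega,k)\,d\mathbf k,$$
$$r(\omega)=\int_{\mathbb R^{d-1}}\Big(M(\omega,k,1)-\sum_{n<n_0}M_n(\omega,k)\Big)d\mathbf k\quad(\omega>p_0).$$
By (3.3), $F$ is bounded.

**Lemma 3.3.** *There are numbers $b_n=O(p_0^{dn})$ such that*
$$I_n=b_n+(-1)^nd\int_0^\infty F(\lambda)\lambda^{dn-2\Delta}\,d\lambda,\tag{3.5}$$
$$r(\omega)=\sum_{n\ge n_0}b_n\omega^{2\Delta-1-dn}+d\int_0^\infty F(\lambda)\lambda^{-2\Delta}r_\lambda(\omega)\,d\lambda,\tag{3.6}$$
*where*
$$r_\lambda(\omega)=(-1)^{n_0}\omega^{2\Delta-1}\frac{(\lambda/\omega)^{dn_0}}{1+(\lambda/\omega)^d}.$$

*Proof.* The function $M$ is bounded on the slit disk $|\mu|\le(p/p_0)^d$, $|\arg\mu|\le\pi$. We apply Cauchy's formula there and parametrize the slit by $-\lambda^{-d}$. Using (2.3), we find, for $0<\mu<(p/p_0)^d$,
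$$M=\sum_{n=0}^\infty m_n(\omega,k)\mu^n+d\int_{p_0/p}^\infty\frac{J(\lambda\omega,\lambda k)}{1+\mu\lambda^d}\lambda^{-2\nu-1}d\lambda.$$
The series comes from the circle, and $|m_n|\le Cp^{2\nu}(p_0/p)^{dn}$. Letting $\mu\to0^+$ and comparing with (3.2) gives
$$M_n=m_n+(-1)^nd\int_{p_0/p}^\infty J(\lambda\omega,\lambda k)\lambda^{dn-2\nu-1}d\lambda.\tag{3.7}$$
Set $\omega=1$ and integrate over $\mathbf k$. All integrals converge absolutely by (3.3), and we obtain (3.5) with $b_n=\int m_n(1,k)\,d\mathbf k$. Formula (3.6) follows in the same way from
$$r(\omega)=\omega^{2\Delta-1}\int_{\mathbb R^{d-1}}\Big(M(1,k,\omega^{-d})-\sum_{n<n_0}M_n(1,k)\omega^{-dn}\Big)d\mathbf k,\tag{3.8}$$
which is a consequence of (2.3). ∎

## 4 Asymptotic behavior of $J$

We use the Liouville–Green approximation in the following form; compare [12, Chapter 6].

**Lemma 4.1.** *Suppose that $Y_{ss}=(1+h)Y$ along a path from $s_0$ to $s_1$ on which $\Re s$ does not decrease. Let $V=\int|h||ds|$ and $X_\pm=\frac12e^{-s}(Y\pm Y_s)$. Then*
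$$|X_+(s_1)-X_+(s_0)|+|X_-(s_1)|\le|X_-(s_0)|+(e^V-1)\big(|X_+(s_0)|+|X_-(s_0)|\big).$$
*In particular, if $\sigma=V+|Y_s(s_0)/Y(s_0)-1|$ is small enough, then*
$$\frac{Y_s(s_1)}{Y(s_1)}=1+O(\sigma),\qquad Y(s_1)=e^{s_1-s_0}Y(s_0)(1+O(\sigma)).$$

*Proof.* We have $X_+'=\frac12h(X_++X_-)$ and $X_-'=-2X_--\frac12h(X_++X_-)$. When these are written as integral equations, all exponential factors have modulus at most $1$. Gronwall's inequality gives the estimate. ∎

The model equation at the black hole singularity is [10, 15]
$$(\rho y')'=\big(\rho^{2d-3}+E\rho^{d-3}\big)y,\tag{4.1}$$
with $\rho$ on the Riemann surface of the logarithm. Its Wronskian is $[y,\tilde y]=\rho(y\tilde y'-y'\tilde y)$. In the variables $w=\rho^{d-1}/(d-1)$ and $Y=\rho^{(d-1)/2}y$ it becomes
$$Y_{ww}=\Big(1+E\rho^{-d}-\frac1{4w^2}\Big)Y.$$
The perturbation is integrable at infinity. The usual Volterra equation [12, Chapter 6] therefore yields a unique solution $y(\rho,E)$, entire in $E$, with $Y\sim e^{-w}$ and $Y_w\sim-e^{-w}$ as $w\to\infty$, $|\arg w|\le\frac\pi2$.

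Let
$$\gamma=\frac\pi{d-1},\qquad q=e^{i(d-2)\gamma}=-e^{-i\gamma},\qquad y_j(\rho,E)=y(e^{-ij\gamma}\rho,q^jE).$$
Each $y_j$ solves (4.1). Evaluating $[y_0,y_1]$ on the ray $\arg\rho=\gamma/2$ and rotating, we find $[y_j,y_{j+1}]=2i$. It follows that
$$y_{j-1}+y_{j+1}=T(q^jE)\,y_j,\qquad T(E)=\frac1{2i}[y_{-1},y_1].\tag{4.2}$$
The Stokes multiplier $T$ is entire, and it is real on the real axis.

In the rest of this section and in Section 5 we have $f=1+z^d$. We put $\zeta=e^{i\pi/d}$ and continue solutions within the sector $|\arg z|\le\pi/d$. There the function $\xi(z)=\int_0^zdz/f$ satisfies
$$\xi(t\zeta)=L+\zeta\int_t^\infty\frac{dt'}{t'^{\,d}-1}\qquad\text{for }t>1.\tag{4.3}$$
After rescaling $z$ by $p$, the solution $u$ tends to the Bessel solution that appeared in Lemma 3.1. Hence, for fixed large $a$ and $p\to\infty$, uniformly in $\omega/p$,
$$u(a/p)=A(p)e^a\big(1+O(a^{-1})+o(1)\big),\qquad\eta_u(a/p)=p\big(1+O(a^{-1})+o(1)\big),\tag{4.4}$$
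where $A(p)=\Gamma(1+\nu)(2/p)^\nu(2\pi p)^{-1/2}$. We introduce the scaled momentum $\kappa$ by
$$k=\kappa\,\omega^{\frac{d-2}{2(d-1)}}.$$

**Lemma 4.2.** *As $\omega\to\infty$, uniformly for bounded $\kappa\ge0$,*
$$J(\omega,k)=\frac{\nu}{\Gamma(1+\nu)^2}\Big(\frac\omega2\Big)^{2\nu}e^{-t_*\omega}\big(T(\kappa^2)+o(1)\big).$$

*Proof.* It suffices to consider a sequence with $\omega\to\infty$ and $\kappa^2\to E$, and we may pass to subsequences. Note that $p/\omega\to1$. Let $Z=\omega^{1/(d-1)}$, $z=Z/\rho$ and $\psi=\rho^{(d-1)/2}y$. With $e(\rho)=1+(\rho/Z)^d$, equation (2.2) becomes
$$(\rho\,e(\rho)y')'=\Big(\frac{\rho^{2d-3}}{e(\rho)}+\kappa^2\rho^{d-3}+\frac{\Delta(\Delta-d)}{Z^d}\rho^{d-1}\Big)y,$$
and $W[\psi,\tilde\psi]=-\omega\,e(\rho)[y,\tilde y]$. The coefficients converge locally uniformly to those of (4.1), and $\omega(L-\xi)\to w$.

We apply Lemma 4.1 to $Y=\psi$, with $s=\pm\omega\xi$ and $h=\omega^{-2}f(k^2+U)$. Thus $V=\omega^{-1}\int|k^2+U||dz|$.

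First consider $u$, with $s=\omega\xi$, on the real interval from $a/p$ to $Z/\rho$, where $\rho$ is large and fixed. Here $V\le C(a^{-1}+\rho^{-1})$. Using (4.4) and letting $a\to\infty$ afterwards, we obtain
$$\limsup_{\omega\to\infty}\left(\Big|\frac{e^wu}{A(\omega)e^{\omega L}}-1\Big|+\Big|\frac{\eta_u}\omega-1\Big|\right)\le\frac C\rho\qquad\text{at }z=Z/\rho.$$
So the solutions $\rho^{-(d-1)/2}u/(A(\omega)e^{\omega L})$ have bounded Cauchy data, and each limit of them has the behavior at $+\infty$ that characterizes $y_0$. They therefore converge to $y_0$.

Next consider $\psi_-$, with $s=-\omega\xi$, on the segment $z=t\zeta$, $1<t\le Z/|\rho|$. By (4.3), $\Re s$ increases. We have $V\le C/|\rho|$, and $\eta_{\psi_-}\to-\omega$ as $t\to1$. Hence $\eta_{\psi_-}=-\omega(1+O(|\rho|^{-1}))$ at the end point.

Normalize $\rho^{-(d-1)/2}\psi_-$ to have Cauchy data of norm $1$ at $\rho=1$. A subsequence converges to a nonzero solution of (4.1) such that $|Y_w-Y|\le C|Y|/|\rho|$ for large $|\rho|$ on the ray $\arg\rho=-\pi/d$. On this ray $\arg w=-\pi+\pi/d$, so $Y$ and $Y_w$ decay exponentially. The same is true for $y_{-1}$. The Wronskian of the two solutions therefore vanishes, and the limit is a nonzero multiple of $y_{-1}$. By conjugation, $\psi_+$ leads to a nonzero multiple of $y_1$.

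Independently of the normalization of $\psi_\pm$, we have
$$M_--M_+=\frac{2\nu\,W[\psi_+,\psi_-]}{W[u,\psi_+]\,W[u,\psi_-]}.$$
Since $[y_1,y_{-1}]=-2iT$ and $[y_0,y_1][y_0,y_{-1}]=4$, this gives
$$M_--M_+=\frac{i\nu\,(T(E)+o(1))}{\omega A(\omega)^2e^{2\omega L}},$$
which is the assertion. ∎

## 5 Removal of the restriction on $\kappa$

In order to integrate over $\mathbf k$ we need a bound for all $\kappa$ that keeps the exact exponential factor $e^{-t_*\omega}$.

**Theorem 5.1.** *For all sufficiently large $\omega$ and all $\kappa\ge0$,*
$$|J(\omega,k)|\le C\omega^{2\nu}e^{-t_*\omega}e^{-c\kappa}.\tag{5.1}$$

*Proof.* For $\omega\ge1$ we have $p\ge\kappa$ and $1\le p/\omega\le1+\kappa$. We may therefore replace $\omega^{2\nu}$ by $p^{2\nu}$ in (5.1). Let $K=\max(2,4t_*/\epsilon)$. If $p\ge K\omega$, then (5.1) follows from (3.3). For bounded $\kappa$ it follows from Lemma 4.2. So we assume that $p\le K\omega$ and that $\kappa$ is large.

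Put $\delta=(k/p)^{2/d}$ and $g=1+\delta^dz^d$. Then $\omega^2+k^2f=p^2g$ and $\delta^d\le1-K^{-2}$. The large parameter of the problem is
$$X=p\delta^{d-1}=\kappa^{2-2/d}(\omega/p)^{1-2/d}\ge\kappa/K.\tag{5.2}$$

*Step 1: the Liouville variable.* On the sector $0\le\arg z\le\pi/d$ define
$$S(z)=\int_0^z\frac{\sqrt g}f\,dz,\qquad 0\le\arg g\le\pi.$$
This is a Schwarz–Christoffel integral in the variable $z^d$. Let $S_t=S(\zeta/\delta)$ be its value at the turning point. Let $S_\infty>0$ be its value at infinity, which is finite because $d\ge3$. The boundary of the sector is mapped as follows.

- The positive axis goes to $[0,S_\infty]$.
- The segment from $0$ to $\zeta$ goes to the ray $\zeta[0,\infty)$.
- The segment from $\zeta$ to $\zeta/\delta$ goes to the parallel ray $S_t+\zeta[0,\infty)$.
- The remaining part goes to the segment from $S_t$ to $S_\infty$, which has direction $-i\zeta$.

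From $(\sqrt g-\omega/p)/f=\delta^d/(\sqrt g+\omega/p)$ and (4.3) we find $S_t=L\omega/p+\ell\zeta$, where
$$\ell=\frac\omega p\int_{1/\delta}^\infty\frac{dt}{t^d-1}+\int_0^{1/\delta}\frac{\delta^d\,dt}{\sqrt{1-\delta^dt^d}+\omega/p}\ \ge\ \frac12\delta^{d-1}.$$
Thus the boundary is mapped onto a simple polygon with one vertex at infinity, and $S$ maps the sector conformally onto its interior.

Let
$$S_1=\frac{L\omega}p+\frac18\delta^{d-1}.$$
The two sides that meet at $S_t$ lie in the half-plane $\Re S\ge\Re S_t\ge S_1+\frac18\delta^{d-1}$. Hence the closed polygon contains the following three paths: the interval $\Gamma_1=[0,S_1]$, the vertical segment $\Gamma_2$ from $S_1$ to the ray $\zeta[0,\infty)$, and the part $\Gamma_3$ of that ray beyond $\Gamma_2$. Let $z_1>0$ be the point with $S(z_1)=S_1$.

*Step 2: the error integral.* We claim that
$$\delta|z|\le C,\qquad|g|\ge c\qquad\text{on }\Gamma_1\cup\Gamma_2\cup\Gamma_3.\tag{5.3}$$
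On $\Gamma_3$ we have $|z|<1$ and $g\ge K^{-2}$. On $\Gamma_1\cup\Gamma_2$, the distance from $S$ to each of $S_t$, $S_\infty$ is at least $\frac18\delta^{d-1}$. On the other hand, direct estimation of the integral gives
$$|S-S_\infty|\le C\delta^{d-1}(\delta|z|)^{1-d/2}\quad\text{if }\delta|z|\ge2,$$
$$|S-S_t|\le C\delta^{d-1}|\delta z-\zeta|^{3/2}\quad\text{if }|\delta z-\zeta|\le c.$$
In the second estimate we used that $\delta$ stays away from $1$. Since $\zeta/\delta$ is the only zero of $g$ in the sector, (5.3) follows.

The function $Y=g^{1/4}\psi$ satisfies $Y_{SS}=(p^2+h_0)Y$, where
$$h_0=\frac{fU}g-g^{-3/4}\Big(f\frac d{dz}\Big)^2g^{-1/4}.$$
By (5.3), $|h_0|\le C|f|(1+|z|^d)|z|^{-2}$ on the three paths.

We have $|S|\le C|z|$ for $|z|\le\frac12$, and $S_1\ge L/K$. Thus $|z|\ge c$ on $\Gamma_3$, and
$$\int_{\Gamma_3}|h_0||dS|\le C\int_c^1t^{-2}dt\le C.$$
We also have $|S-S_\infty|\le C|z|^{1-d}$ for $2\le|z|\le C/\delta$. Therefore
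$$|h_0|\le C\big(1+|S|^{-2}+|S-S_\infty|^{-2}\big)\qquad\text{on }\Gamma_1\cup\Gamma_2.$$
Since $S_\infty-S_1\ge\frac18\delta^{d-1}$, we conclude that
$$\frac1p\int_{\Gamma_2\cup\Gamma_3}|h_0||dS|\le\frac CX,\qquad\frac1p\int_{S(a/p)}^{S_1}|h_0|\,dS\le\frac Ca+\frac CX.\tag{5.4}$$

*Step 3: the solutions at $z_1$.* Let $Y^u=g^{1/4}u$ and $Y^-=g^{1/4}\psi_-$. As $z\to\zeta$ we have $Y^-_S/Y^-\to-p$. We apply Lemma 4.1 with $s=-pS$, coming in along $\Gamma_3$ and then going down $\Gamma_2$. By (5.4), $Y^-_S/Y^-=-p(1+O(X^{-1}))$ at $z_1$.

We also apply Lemma 4.1 to $Y^u$ on $\Gamma_1$, with $s=pS$ and the initial data (4.4). We fix $a$ large and then take $X$ large, which makes $p\ge X$ large as well. At $z_1$ we obtain
$$\Big|\frac{Y^u_S}{Y^u}-p\Big|\le\frac p2,\qquad|Y^u|\ge cp^{-\nu-\frac12}e^{pS_1}.$$

Now $u^2(\eta_u-\eta_{\psi_-})=(Y^u)^2\big(Y^u_S/Y^u-Y^-_S/Y^-\big)$, and $v(z_1)/u(z_1)$ is real. Taking imaginary parts in (3.1) gives
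$$\pi|J|=|\Im M_-|\le Cp^{2\nu}e^{-2pS_1}=Cp^{2\nu}e^{-t_*\omega-X/4}.$$
In view of (5.2), this proves (5.1). ∎

Lemma 4.2 and Theorem 5.1 imply
$$|T(\kappa^2)|\le Ce^{-c\kappa}\qquad\text{for }\kappa\ge0.\tag{5.5}$$
So we may define
$$C_d=\int_{\mathbb R^{d-1}}T(|\boldsymbol\kappa|^2)\,d\boldsymbol\kappa=\frac{\pi^{(d-1)/2}}{\Gamma(\frac{d-1}2)}\int_0^\infty T(E)E^{\frac{d-3}2}\,dE,\tag{5.6}$$
a number that depends on $d$ only. By dominated convergence,
$$F(\omega)=\frac{\nu\,4^{-\nu}}{\Gamma(1+\nu)^2}\,\omega^{\alpha-1}e^{-t_*\omega}\big(C_d+o(1)\big)\qquad\text{as }\omega\to\infty.\tag{5.7}$$

## 6 Properties of $T$

It is not clear from (5.6) that $C_d\ne0$. Indeed, the leading WKB approximation to $T(E)$ is a sum of two terms $\exp(-ce^{\pm i\pi/d}E^{1-1/d})$, and their contributions to (5.6) cancel exactly. We need an exact argument instead.

Let $\varphi(\rho,E)$ be the solution of (4.1) that is holomorphic at $0$ with $\varphi(0,E)=1$. It is a power series in $\rho^{2d-2}$ and $E\rho^{d-2}$, so $\varphi(e^{-i\gamma}\rho,qE)=\varphi(\rho,E)$. Put $Q(E)=[y_0,\varphi]$. Then $[y_j,\varphi]=Q(q^jE)$, and (4.2) gives the TQ relation of [5],
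$$T(E)Q(E)=Q(qE)+Q(q^{-1}E).\tag{6.1}$$

**Lemma 6.1.** *The entire functions $Q$ and $T$ have order at most $1-\frac1d$.*

*Proof.* Let $\rho_0=(2+|E|)^{1/d}$. Lemma 4.1, with $s=-w$ on $[\rho_0,\infty)$, bounds the Cauchy data of $y_0$ at $\rho_0$ by $\exp(C\rho_0^{d-1})$.

In the variable $t=\ln\rho$, equation (4.1) reads $y_{tt}=(\rho^{2d-2}+E\rho^{d-2})y$. The coefficient is at most $2\rho_0^{2d-2}$ in modulus for $|\rho|\le\rho_0$. By Gronwall's inequality, the Cauchy data of $y_0$ at $1$ and at $e^{\pm i\gamma}$ are at most $\exp(C\rho_0^{d-1}\ln\rho_0)$.

The power series of $\varphi$ shows that its Cauchy data at $1$ are at most $C\exp(C|E|^{1/2})$. It remains to evaluate the Wronskians defining $Q$ and $T$ at $\rho=1$. ∎

**Lemma 6.2.** *For real $E$ and $j=1,2$,*
$$\frac1{2i}[y_{-j},y_j]=j\gamma\,|Q(q^jE)|^2-\Im(q^jE)\int_0^\infty\rho^{d-3}|y(\rho,q^jE)|^2d\rho.\tag{6.2}$$

*Proof.* For every complex $E$ there is a number $P(E)$ such that, as $\rho\to0$,
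$$y=-Q(E)\ln\rho+P(E)+O(\rho\ln\rho),\qquad\rho y'=-Q(E)+O(\rho\ln\rho).$$
Multiplying (4.1) by $\bar y$, taking imaginary parts and integrating, we get
$$\Im\big(P(E)\overline{Q(E)}\big)=-\Im E\int_0^\infty\rho^{d-3}|y|^2d\rho.\tag{6.3}$$
Write $Q_j=Q(q^jE)$ and $P_j=P(q^jE)$. Then $y_j=-Q_j\ln\rho+P_j+ij\gamma Q_j+o(1)$, and so
$$[y_{-j},y_j]=2ij\gamma\,Q_jQ_{-j}+P_jQ_{-j}-P_{-j}Q_j.$$
For real $E$ we have $Q_{-j}=\overline{Q_j}$ and $P_{-j}=\overline{P_j}$. Now (6.3) gives (6.2). ∎

The comparison of moduli in the next proof is due to Dorey, Dunning and Tateo [4].

**Lemma 6.3.** *All zeros of $T$ are positive. For every $N$ there is $c_N>0$ such that $|T(E)|\ge c_N(1+|E|)^N$ when $\Re E\le0$.*

*Proof.* If $Q(E)=0$, then $E$ is real by (6.3), and
$$\int_0^\infty\big(\rho|y'|^2+(\rho^{2d-3}+E\rho^{d-3})|y|^2\big)d\rho=0.$$
Hence $E<0$. By Lemma 6.1 and Hadamard's theorem, $Q(E)=Q(0)\prod_l(1+E/E_l)$ with all $E_l>0$.

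Suppose $T(E)=0$. Then $Q(qE)=-Q(q^{-1}E)$ by (6.1). In particular, the product is not empty. For every $l$,
$$|E_l+qE|^2-|E_l+q^{-1}E|^2=-4E_l\sin\gamma\;\Im E.$$
These numbers all have the same sign, so $|Q(qE)|=|Q(q^{-1}E)|$ forces $\Im E=0$. Since $\Im q=\sin\gamma>0$, formula (6.2) with $j=1$ shows that $T(E)>0$ for $E\le0$. Thus the zeros $e_l$ of $T$ are positive, and $T(E)=T(0)\prod_l(1-E/e_l)$.

By (5.5), $T$ is not a polynomial, so this product is infinite. For $\Re E\le0$, each factor has modulus at least $(1+|E|^2/e_l^2)^{1/2}$. This gives the lower bound. ∎

**Theorem 6.4.** *$C_d>0$ for every $d\ge3$.*

*Proof.* Let $E\ge0$ and $\Theta(E)=\frac1{2i}[y_{-2},y_2]$. We have $\Im q^2=-\sin2\gamma\le0$, because $\gamma\le\frac\pi2$. So (6.2) shows that $\Theta(E)\ge0$ and $\Theta(0)>0$.

By (4.2), $y_{\pm2}=T(q^{\pm1}E)y_{\pm1}-y_0$. Therefore
$$\Theta(E)=|T(qE)|^2\,T(E)-2\Re T(qE).$$
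Since $\Re(qE)\le0$, Lemma 6.3 allows us to write this as
$$T(E)=\frac{\Theta(E)}{|T(qE)|^2}+2\Re\frac1{T(qE)}.\tag{6.4}$$

For $0\le\arg E\le\gamma$, the point $qE$ stays in the closed left half-plane. By Lemma 6.3 we may rotate the path of integration to $E=e^{i\gamma}t$. Because $\gamma(d-1)/2=\pi/2$, we obtain
$$\int_0^\infty\frac{E^{\frac{d-3}2}}{T(qE)}\,dE=i\int_0^\infty\frac{t^{\frac{d-3}2}}{T(-t)}\,dt.$$
This number is purely imaginary, so the last term in (6.4) contributes nothing to (5.6). Hence
$$C_d=\frac{\pi^{(d-1)/2}}{\Gamma(\frac{d-1}2)}\int_0^\infty\frac{\Theta(E)}{|T(qE)|^2}E^{\frac{d-3}2}\,dE>0.\qquad∎$$

## 7 Application to the stress-tensor sector

**Lemma 7.1.** *The function $G$ is smooth for $0<\tau<\beta$, and (2.4) holds with $\Lambda_0=1$. For $n\ge n_0$,*
$$\frac{\Lambda_n}{\beta^{dn}}=\frac{\pi\mathcal N}{(2\pi)^d}\,\frac{I_n}{\Gamma(dn+1-2\Delta)\,\sin\pi(\Delta-\frac12dn)}.\tag{7.1}$$

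*Proof.* By (3.2), $M_n$ is a linear combination of the functions $\omega^{2l}p^{-2s}$ on $\mathbb R^d$, where $0\le l\le n$ and $s=l+\frac12dn-\nu$. By (2.1), $s-\frac d2$ is not an integer. So these functions extend to homogeneous distributions. Away from the origin their inverse Fourier transforms are
$$\frac{\Gamma(\frac d2-s)}{4^s\pi^{d/2}\Gamma(s)}\,(-\partial_\tau^2)^l\big(\tau^2+|\mathbf x|^2\big)^{s-\frac d2}.\tag{7.2}$$
Thus the inverse transform $\check M_n$ is homogeneous of degree $dn-2\Delta$. We define $\Lambda_n$ by $\mathcal N\check M_n(\tau,\mathbf 0)=\Lambda_n\beta^{-dn}\tau^{dn-2\Delta}$ for $\tau>0$. The value of $\Pi_0$ gives $\Lambda_0=1$.

The function $\chi M_n$ is a symbol. Its inverse transform is smooth away from the origin, decays rapidly with all derivatives, and differs from $\check M_n$ by a smooth function. By Poisson's summation formula, $\mathcal F[\chi M_n]-\check M_n$ is smooth for $|\tau|<\beta$, and it is even in $\tau$. By (3.2), $\mathcal F[\chi(M-\sum_{n<N}M_n)]$ is even in $\tau$ and of class $C^j$ for $j<dN-2\Delta$. Since $N$ is arbitrary, this proves the smoothness of $G$ and the expansion (2.4).

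Now let $n\ge n_0$. We use the reflection and duplication formulas for $\Gamma$, together with
$$\int_{\mathbb R^{d-1}}(1+k^2)^{-s}d\mathbf k=\pi^{\frac{d-1}2}\frac{\Gamma(s-\frac{d-1}2)}{\Gamma(s)}.$$
They show that the value of (7.2) at $\mathbf x=\mathbf 0$, $\tau>0$, is
$$\frac\pi{(2\pi)^d}\,\frac{\tau^{dn-2\Delta}}{\Gamma(dn+1-2\Delta)\sin\pi(\Delta-\frac12dn)}\int_{\mathbb R^{d-1}}(1+k^2)^{-s}d\mathbf k.$$
Summation over $l$ gives (7.1). ∎

**Theorem 7.2.** *Suppose that $d\ge3$, $\Delta>0$, and that (2.1) holds. Then, as $n\to\infty$,*
$$\Lambda_n=c_{d,\Delta}\,\frac{(-1)^n\big(2\sin\frac\pi d\big)^{dn}}{\sin\pi(\Delta-\frac12dn)}\,(dn)^{2\Delta-\frac d2-1}\,(1+o(1)),\tag{7.3}$$
*where*
$$c_{d,\Delta}=\frac{\pi d\,C_d}{\big(2d\sin\frac\pi d\big)^{d/2}\,4^\nu\,\Gamma(\Delta)\,\Gamma(\nu+1)}\neq0$$
*and $C_d$ is the positive constant (5.6).*

*Proof.* In (3.5), the term $b_n$ and the integral over any fixed bounded interval grow at most exponentially in $n$. So (5.7) and Theorem 6.4 give
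$$I_n=(-1)^n\frac{d\,\nu\,4^{-\nu}C_d}{\Gamma(1+\nu)^2}\,\Gamma\big(dn-\tfrac d2\big)\,t_*^{\frac d2-dn}(1+o(1)).$$
We insert this in (7.1) and use $\Gamma(dn-\frac d2)/\Gamma(dn+1-2\Delta)\sim(dn)^{\alpha-1}$. ∎

For $d=4$, formula (7.3) reads
$$\Lambda_n\sim\frac{\pi\,4^{\Delta}\,C_4}{32\sin(\pi\Delta)\,\Gamma(\Delta)\Gamma(\Delta-1)}\,(-4)^n\,n^{2\Delta-3}.$$

**Theorem 7.3.** *Under the assumptions of Theorem 7.2, the power series $\Phi(\tau)=\tau^{2\Delta}G_T(\tau)$ has radius of convergence $t_*$. Its singular points on the circle $|\tau|=t_*$ are exactly the points $\tau_c$ with*
$$(i\tau_c)^d=-t_*^d\qquad\text{or}\qquad(-i\tau_c)^d=-t_*^d.$$
*There are $d$ such points if $d$ is even and $2d$ if $d$ is odd, and $\tau_c^\pm$ are among them. For each of them, and each integer $j\ge0$ with $\alpha+j>0$, the function*
$$(1-\tau/\tau_c)^{\alpha+j}\,\Phi^{(j)}(\tau)$$
*has a finite nonzero limit as $\tau\to\tau_c$ nontangentially from inside the circle. In particular, (2.5) holds if $\alpha>0$, and it holds after differentiation otherwise.*

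*Proof.* The radius of convergence follows from (7.3). Define
$$\mathcal K(t)=\sum_{n=0}^\infty\Lambda_n\sin\pi\big(\Delta-\tfrac12dn\big)\Big(\frac t\beta\Big)^{dn}.$$
Then
$$\Phi(\tau)=\frac{\mathcal K(i\tau)}{\sin\pi\Delta}\quad(d\text{ even}),\qquad\Phi(\tau)=\frac{e^{i\pi\Delta}\mathcal K(i\tau)+e^{-i\pi\Delta}\mathcal K(-i\tau)}{\sin2\pi\Delta}\quad(d\text{ odd}).\tag{7.4}$$

By (3.5) and (7.1), $\mathcal K(t)$ is an entire function plus a constant multiple of
$$\int_0^\infty F(\lambda)\lambda^{-2\Delta}\mathcal E(\lambda t)\,d\lambda,\qquad\mathcal E(x)=\sum_{n\ge n_0}\frac{(-1)^nx^{dn}}{\Gamma(dn+1-2\Delta)}.$$
Up to a polynomial, $\mathcal E(x)$ is the average of the regularized Kummer functions
$$\mathbf M(1,1-2\Delta,\varrho x)=\sum_{m\ge0}\frac{(\varrho x)^m}{\Gamma(m+1-2\Delta)}$$
over the roots $\varrho$ of $\varrho^d=-1$. By [11, (13.7.2)],
$$|\mathcal E(x)|\le C(1+|x|)^C\exp\Big(\max_\varrho\Re(\varrho x)\Big).$$
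Also, $\mathcal E(x)=O(x^{dn_0})$ near $0$. Hence, by (5.7), $\mathcal K$ is holomorphic in the open polygon $\max_\varrho\Re(\varrho t)<t_*$. This polygon contains the whole circle $|t|=t_*$ except for the points $t_c$ with $t_c^d=-t_*^d$.

At such a point, (7.3) says that the coefficient of $(t/t_c)^{dn}$ in $\mathcal K$ is asymptotic to $c_{d,\Delta}(dn)^{\alpha-1}$. The Abelian theorem for power series gives
$$t_c^j\,\mathcal K^{(j)}(t)\sim\frac{c_{d,\Delta}}d\,\Gamma(\alpha+j)\Big(1-\frac t{t_c}\Big)^{-\alpha-j}\tag{7.5}$$
as $t\to t_c$ nontangentially. If $d$ is odd, $\mathcal K(i\tau)$ and $\mathcal K(-i\tau)$ have no common singular point on the circle, so there is no cancellation in (7.4). The theorem follows. ∎

## 8 Extension to the double-trace sector

So far (2.4) is only an asymptotic expansion of $G$. We now show that it is an equality.

**Theorem 8.1.** *Under the assumptions of Theorem 7.2, the series $H(\tau)=\sum_jD_j\tau^{2j}$ has radius of convergence $\min(t_*,\beta)$, and*
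$$G(\tau,\mathbf 0)=G_T(\tau)+H(\tau)\qquad\text{for }0<\tau<\min(t_*,\beta).\tag{8.1}$$
*For $d=3,4,5$ we have $t_*<\beta$, and the singularities of $G_T$ and $H$ at $\tau_c^\pm$ cancel in the sum.*

*Proof.* All functions are evaluated at $\mathbf x=\mathbf 0$. We first show that $G-G_T$ extends to an even holomorphic function on the disk $|\tau|<\min(t_*,\beta)$. By (2.4), this implies (8.1).

Let $n<n_0$. For large $N$, the function $\omega^{2N}M_n$ is continuous and its inverse transform is integrable at infinity, so Poisson's formula applies to it. It follows that, up to a trigonometric polynomial,
$$\partial_\tau^{2N}\big(\mathcal F[\chi M_n]-\check M_n\big)=\text{const}\cdot\sum_{m\ne0}|\tau+m\beta|^{dn-2\Delta-2N}.$$
So the even function $\mathcal F[\chi M_n]-\check M_n$ extends holomorphically to the strip $|\Re\tau|<\beta$.

Let $\Omega_0>p_0$ be an odd multiple of $\pi/\beta$ such that $\chi=1$ on $[\Omega_0,\infty)$. Up to a trigonometric polynomial, the remaining part of $G$ is
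$$\frac{2\mathcal N}{(2\pi)^d}\cdot\frac{2\pi}\beta\sum_{\omega_j>\Omega_0}r(\omega_j)\cos\omega_j\tau.\tag{8.2}$$

Let $n\ge n_0$ and $s=dn+1-2\Delta$. We claim that, for every odd multiple $\Omega\ge\Omega_0$ of $\pi/\beta$ and $0<\tau<\beta$,
$$\frac{2\pi}\beta\sum_{\omega_j>\Omega}\omega_j^{-s}\cos\omega_j\tau=\frac{\pi\tau^{s-1}}{2\Gamma(s)\sin\pi(\Delta-\frac12dn)}+H_{n,\Omega}(\tau).\tag{8.3}$$
Here $H_{n,\Omega}$ is even and holomorphic for $|\tau|<\beta$, and $|H_{n,\Omega}|\le C\Omega^{1-s}e^{\Omega|\tau|}$ on compact subsets, with $C$ independent of $n$ and $\Omega$.

To see this, put $\phi(\omega)=\omega^{-s}\cos\omega\tau$. By the Abel–Plana formula, the left side of (8.3) is
$$\int_\Omega^\infty\phi(\omega)\,d\omega-i\int_0^\infty\frac{\phi(\Omega+it)-\phi(\Omega-it)}{e^{\beta t}+1}\,dt.$$
The second integral satisfies the stated bound. The first is equal to the first term on the right of (8.3) minus
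$$\sum_{m=0}^\infty\frac{(-1)^m\tau^{2m}\,\Omega^{2m+1-s}}{(2m)!\,(2m+1-s)}.$$
By (2.1), $|2m+1-s|\ge c$. This proves the claim.

Now insert (3.6) in (8.2). To the terms with $b_n$ we apply (8.3) with $\Omega=\Omega_0$. The resulting series converge because $\Omega_0>p_0$.

For $r_\lambda$ we take the least admissible $\Omega\ge\lambda+1$. For $\omega_j>\Omega$ we expand $r_\lambda(\omega_j)=\sum_{n\ge n_0}(-1)^n\lambda^{dn}\omega_j^{2\Delta-1-dn}$ and apply (8.3). The terms $H_{n,\Omega}$, together with the finitely many terms with $\Omega_0<\omega_j<\Omega$, add up to an even holomorphic function bounded by $C\lambda^{2\Delta}(1+\lambda)^Ce^{\lambda|\tau|}$. By (5.7), this can be integrated against $F(\lambda)\lambda^{-2\Delta}$ when $|\tau|<t_*$.

The series and integrals formed from the first term in (8.3) converge absolutely for $\tau<t_*$. By (3.5) and (7.1), they give exactly the terms of $G_T$ with $n\ge n_0$. This proves (8.1).

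It remains to show that the radius is not larger. If $d\ge6$, then $t_*\ge\beta$. As $\tau\to\beta^-$, we have $G(\tau)=G(\beta-\tau)\sim(\beta-\tau)^{-2\Delta}$, whereas (7.3) gives $G_T(\tau)=o((\beta-\tau)^{-2\Delta})$. So $H$ is unbounded near $\beta$.

Let $d\le5$. By (3.8) and Theorem 3.2, $r(\omega)$ is holomorphic and $O(|\omega|^{2\Delta-1-dn_0})$ for $|\omega|>p_0$, $|\arg\omega|\le\frac\pi3$. By the residue theorem, (8.2) is a constant multiple of
$$\int r(\omega)\,\frac{\cos\omega(\tau-\frac12\beta)}{\sin\frac12\beta\omega}\,d\omega,$$
taken along the two rays $\Omega_0+e^{\pm i\pi/3}[0,\infty)$. Hence $G$ is holomorphic in the open rhombus with vertices $0$, $\beta$ and $\frac\beta2(1\pm i\sqrt3)$. This rhombus contains $\tau_c^\pm$, because $\cot\frac\pi d<\sqrt3$. By Theorem 7.3, $H=G-G_T$ is singular at these points. ∎

## 9 Comparison with Valach and Vrbica [15]

The object studied in [15] is the retarded correlator. For small $t>0$ it is given, up to a phase, by the difference
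$$G(it)-G(-it)=-2i\,t^{-2\Delta}\mathcal K(t),$$
from which $H$ drops out by (8.1). Suppose that $\nu>0$. By (7.5), the modulus of this function behaves near $t_c=t_*e^{i\pi/d}$ like
$$\frac{2^{2-d-2\nu}\sqrt\pi}{\Gamma(\frac{d-1}2)\Gamma(1+\nu)\Gamma(\Delta)}\cdot\frac{\Gamma(\alpha)}{|t-t_c|^\alpha}\int_0^\infty T(\kappa^2)\kappa^{d-2}d\kappa.$$
The exponent and the first factor agree with [15, (46), (47)]. In place of the divergent integral [15, (45)] we have an integral that converges by (5.5) and is positive by Theorem 6.4.

At zero momentum, (6.1) gives $T(0)=2$. Then (3.7) and Lemma 4.2 yield
$$M_n(1,0)\sim(-1)^n\frac{2d\,\nu\,4^{-\nu}}{\Gamma(1+\nu)^2}\,\Gamma(dn)\,t_*^{-dn}.$$
The factor $2$ corresponds to the reflection coefficient $-2$ that was found in [1] for $d=4$.

## 10 Concluding remark

Our results concern $\mathbf x=\mathbf 0$ and the singularities on the circle of convergence. The papers [10, 15] also predict singularities for $\mathbf x\ne\mathbf 0$, and [15] predicts further ones at $\mathbf x=\mathbf 0$ that come from repeated bounces. These predictions are not proved here. For $\mathbf x\ne\mathbf 0$, one would need an asymptotic formula for $J$ in the range where $k$ is comparable to $\omega$, and there Theorem 5.1 gives only an upper bound.
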